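\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator*{\osc}{osc}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Dd}{\Delta_\delta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Fast reconnection in steady Hall-MHD]
{Fast magnetic reconnection with bounded fields in the steady Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

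\begin{abstract}
We prove that the Hall term allows steady magnetic reconnection at a rate independent of the resistivity. For every small resistivity $\eta$ we construct, on a fixed square, an exact smooth solution of the unforced steady Hall-MHD system with an X-point, a current sheet of thickness comparable to $\eta$ and a quadrupolar Hall field. The fields are bounded uniformly in $\eta$, and the reconnection electric field is a nonzero constant which does not depend on $\eta$. Without the Hall term, and with the same viscosity, every bounded steady solution obeys the Sweet--Parker bound $\sqrt\eta$ up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The steady Hall-MHD system and reconnection}\

An incompressible plasma with velocity $\bu$, pressure $p$ and magnetic field $\B$ is governed, when the Hall effect is retained, by the Hall-MHD system
\begin{equation*}
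\begin{cases}
\bu_t-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\curl\B\times\B,\\
\B_t+\curl\E=\mathbf 0,\qquad \divg\bu=\divg\B=0,
\end{cases}
\end{equation*}
in which the electric field is given by Ohm's law
$$\E=\eta\curl\B+\mu\curl\B\times\B-\bu\times\B .$$
Here $\nu$ is the viscosity, $\eta$ the resistivity and $\mu$ the Hall parameter. Taking $\mu=0$ gives the MHD system. For the Cauchy problem we refer to \cite{CDL}. This paper concerns the steady system
\begin{equation}\label{HMHD}
\begin{cases}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\curl\B\times\B,\\
\curl(\eta\curl\B+\mu\curl\B\times\B-\bu\times\B)=\mathbf 0,\\
\divg\bu=\divg\B=0,
\end{cases}
\end{equation}
and the Hall (or electron MHD) equations
\begin{equation}\label{Hall}
\curl(\eta\curl\B+\mu\curl\B\times\B)=\mathbf 0,\qquad\divg\B=0 .
\end{equation}
For \eqref{HMHD} with external forces, Zeng \cite{Zeng} constructed weak solutions. Chae and Wolf proved partial regularity \cite{CW1}, and smoothness of solutions which depend on two variables \cite{CW2}. Zeng and Zhang \cite{ZZ} showed that bounded magnetic fields are H\"older continuous, and that such solutions exist and are unique for small forces. In these works $\eta$ is fixed. We ask what bounded solutions can do as $\eta\to0$.

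This limit is a main reason for the physical interest in the Hall term. Suppose that $\bu$ and $\B$ do not depend on the third coordinate $z$. Then $E_3$ is constant. An \emph{X-point} is a nondegenerate saddle of the planar field $(B_1,B_2)$. At such a point $E_3=\eta(\curl\B)_3$, and $|E_3|$ is the magnetic flux reconnected there per unit time. It is called the \emph{reconnection rate}. Reconnection is \emph{fast} if the rate stays bounded below as $\eta\to0$, the domain being fixed and the fields remaining bounded. The last condition matters: even in MHD any rate can be reached if the magnetic field is allowed to pile up to size $\eta^{-1/2}$ \cite{SP}.

For MHD, the Sweet--Parker model \cite{Parker} predicts the slow rate $\sqrt\eta$. Simulations, notably \cite{GEM}, indicate that the Hall term makes reconnection fast. Scaling arguments and reduced models, in particular those of Simakov and Chac\'on \cite{SC} and Malyshkin \cite{Mal}, predict for a current sheet of length $L$ in a field of strength $B_0$
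\begin{equation}\label{law}
\text{rate}\approx\frac{\mu B_0^2}{L},\qquad\text{thickness}\approx\frac{\eta L}{\mu B_0}.
\end{equation}
Litvinenko \cite{Lit} described such sheets in a weakly two-dimensional approximation. The explicit solutions of Dorelli \cite{Dor} and of Craig and Watson \cite{CrW} are of pile-up type. Purely azimuthal fields obey a Burgers equation, whose shocks annihilate flux quickly \cite{VCO}, but they have no X-point. On the rigorous side, changes of magnetic topology have been established for resistive MHD \cite{CCL} and for inertial MHD \cite{CH}. We know of no proof in the literature that \eqref{HMHD} or \eqref{Hall} has solutions which reconnect fast at an X-point. We give one here.

Let us explain the method for \eqref{Hall}. Write $\B=(\psi_y,-\psi_x,b)$ and set
$$\eta=\ep\mu\delta,\quad y=\delta Y,\quad\psi=\delta\Psi,\quad b=-\ep\beta,\quad\Dd=\p_Y^2+\delta^2\p_x^2,\quad\{f,g\}=f_xg_Y-f_Yg_x .$$
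Then \eqref{Hall} with $E_3=-\ep\mu$ becomes
\begin{equation}\label{model}
\Dd\Psi+\{\beta,\Psi\}=1,\qquad\{\Dd\Psi,\Psi\}=\ep^2\Dd\beta .
\end{equation}
For $\ep=0$ it is solved by the Harris sheet \cite{Harris} $\Psi=\log\cosh Y$ together with $\beta=x\tanh Y$. We have to solve it for one fixed $\ep>0$ and all small $\delta$. This is a singular perturbation in both parameters. Moreover, the derivative $\tanh Y\,\p_x$ along the field degenerates on the line $Y=0$.

We first expand in powers of $x$, as is done formally in \cite{Bis,Lit}. The unknown $\Psi(x,0)$ is chosen so that division by $\tanh Y$ is possible. This leads to a Fuchsian equation which gains one derivative. Near $Y=0$ the terms $\delta^2\p_x^2$ still lose a derivative, but the loss is harmless up to degree $\delta^{-2}$. Stopping at degree $\delta^{-7/4}$, we obtain an approximate solution with error about $\exp(-c\delta^{-7/4})$. We then remove this error. The linearized operator is coercive on frequencies above $C\delta^{-3/2}$, because the Hall term is skew at top order. The lower frequencies are fed back into the power series as a source, at a cost $\exp(C\delta^{-3/2})$. Since $3/2<7/4$, the argument closes.

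\subsection{Main results}\

We write $Q_\ell=(-\ell,\ell)^2$. Our main result is the following.

\begin{Thm}\label{fast}
For every $\mu_0>0$ there is $\ep_0>0$ with the following property. Let $\mu,\nu\ge\mu_0$ and $0<\ep\le\ep_0$. Then for every $0<\eta\le\eta_0(\ep,\mu,\nu)$ the system \eqref{HMHD} has a solution $(\bu,p,\B)\in C^\infty(\overline{Q_1})$, independent of $z$, such that, with $\delta=\eta/(\ep\mu)$:
\begin{itemize}
\item[(i)] The reconnection rate is $|E_3|=\ep\mu$.
\item[(ii)] In $Q_1$, with implied constants depending only on $\mu_0$,
\begin{equation}\label{profile}
\begin{aligned}
B_1&=(1+O(\ep^2))\tanh(y/\delta),&\qquad B_2&=O(\ep^2)(\delta+|y|),\\
B_3&=-(1+O(\ep^2))\,\ep x\tanh(y/\delta),&\bu&=O(\ep).
\end{aligned}
\end{equation}
\item[(iii)] The origin is an X-point and is the only zero of $(B_1,B_2)$. Near it, the planar part of the electron velocity $\bu-\mu\curl\B$ crosses all four branches of the separatrix.
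\item[(iv)] The Ohmic dissipation satisfies $\eta\int_{Q_1}|\curl\B|^2\,dxdy\ge\ep\mu$.
\end{itemize}
\end{Thm}

Thus both laws in \eqref{law} are realized by exact solutions. Any constant guide field may be added to $B_3$ without changing the rate. The result also holds without the fluid, and when the viscosity vanishes together with the resistivity.

\begin{Thm}\label{variants}
\begin{itemize}
\item[(a)] Theorem \ref{fast} holds for the Hall equations \eqref{Hall}, with $\bu$ replaced by $\mathbf 0$.
\item[(b)] If $\mu\ge\ep^{-3}$, it holds for \eqref{HMHD} with $\nu=\eta$, except that now $\p_zp=E_3/\mu$.
\end{itemize}
\end{Thm}

By scaling, (b) applies to every $\mu>0$ on the square $Q_{\ep^3\mu}$. Our last theorem shows that at fixed viscosity the Hall term is necessary, and that the rate in Theorem \ref{fast} has the largest possible order when $\mu\ge1$.

\begin{Thm}\label{slow}
Let $(\bu,p,\B)$ be a smooth solution of \eqref{HMHD} in the unit ball of $\R^3$, with $\mu\ge0$ and $|\bu|,|\B|\le A$. There is $C=C(A,\nu)$ such that the following hold.
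\begin{itemize}
\item[(i)] If $\mu=0$ and $\eta\le1/C$, then
$$\eta|\nabla\B|\le C\sqrt{\eta\log(1/\eta)}\quad\text{in the ball of radius }1/2 .$$
In particular, this bounds the reconnection rate at any X-point in that ball.
\item[(ii)] If $\bu$ and $\B$ are independent of $z$, then $|E_3|\le C(1+\mu+\eta)$. If in addition $u_1=u_2=0$ at the origin and $\kappa=\mu+\eta\le1/C$, then $|E_3|\le C\sqrt{\kappa\log(1/\kappa)}$.
\end{itemize}
\end{Thm}

\begin{Rem}
As in the classical models of steady reconnection, our solutions are local. Flux and plasma pass through $\p Q_1$, and the boundary values, which depend on $\eta$, are produced by the construction. We do not prove that these sheets are stable or that they form from smooth initial data. Nor do we address the conjecture that for small viscosity the rate is also independent of $\mu$; see \cite{CLS}.
\end{Rem}

Section 2 contains the scalar form of the equations and two lemmas on power series. Approximate solutions are built in Section 3. Theorems \ref{fast} and \ref{variants} are proved in Section 4, and Theorem \ref{slow} in Section 5.

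\section{Preliminaries}

In Sections 2--4 all fields depend only on $(x,y)$, and $\nabla$, $\Delta$ refer to these variables. To a quadruple $U=(\psi,b,w,\phi)$ we associate
$$\B=(\psi_y,-\psi_x,b),\qquad\bu=(\phi_y,-\phi_x,w).$$
With $[f,g]=f_xg_y-f_yg_x$, define $F(U)=(F_1,F_2,F_3,F_4)$ by
\begin{equation}\label{F}
\begin{aligned}
F_1&=-\eta\Delta\psi+[\mu b-\phi,\psi],&\quad F_2&=-\eta\Delta b-[\mu\Delta\psi+w,\psi]+[b,\phi],\\
F_3&=-\nu\Delta w+[w,\phi]-[b,\psi],&F_4&=\nu\Delta^2\phi-[\Delta\phi,\phi]+[\Delta\psi,\psi].
\end{aligned}
\end{equation}
Then $F_1=E_3$ and $F_2=(\curl\E)_3$. Likewise, $F_3$ and $F_4$ are the third components of $-\nu\Delta\bu+(\bu\cdot\nabla)\bu-\curl\B\times\B$ and of its curl. Hence, on a square, $U$ gives a solution of \eqref{HMHD} with $E_3=-\ep\mu$ and $\p_zp=0$ exactly when
\begin{equation}\label{goal}
F(U)=(-\ep\mu,0,0,0).
\end{equation}
We call a function \emph{even} (\emph{odd}) if it is even (odd) in each of the two variables separately. A quadruple is \emph{symmetric} if its first and third entries are even and the other two are odd. The map $F$ commutes with the corresponding reflections, so it preserves symmetry.

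Let $\delta>0$ be small. Throughout,
$$y=\delta Y,\qquad N=\lfloor\delta^{-7/4}\rfloor,\qquad T=\tanh Y,\qquad S=T'=1-T^2,$$
and $\Dd=\delta^2\Delta$, $\{f,g\}=\delta[f,g]$ are as in the introduction. For $Y\in\mathbb C$ put
\begin{gather*}
r(Y)=\frac12+\frac1{2(1+|Y|^2)^{1/4}}-\frac{4(\operatorname{Im}Y)^2}{1+|Y|^2}-2\delta|Y|,\qquad\cO=\{r>0\},\\
s=1+|Y|,\qquad\theta=|Y|/s,\qquad W=s^{-2}+\delta .
\end{gather*}
The function $r$ decreases along rays from $r(0)=1$, so $\cO$ is star-shaped. In $\cO$ we have $3(\operatorname{Im}Y)^2<1+(\operatorname{Re}Y)^2$ and $|y|<1/2$. Consequently
\begin{equation}\label{weights}
\delta s\le1,\qquad|y|\le\theta,\qquad C^{-1}\theta\le|T|\le C\theta,\qquad|S|\le Ce^{-|Y|}\quad\text{in }\cO .
\end{equation}
No constant below depends on $\delta$.

We use power series $f=\sum_{m\ge0}f_m(Y)x^m$ whose coefficients are holomorphic in $\cO$ and real on the real axis. The words polynomial and degree always refer to $x$. For a weight $\omega(Y)$, positive for $Y\neq0$, set
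$$\|f\|_\omega=\sum_{m\ge0}\ \sup_{\cO\setminus\{0\}}\frac{r^m|f_m|}{\omega},\qquad If=\int_0^xf\,dx,\qquad\|f\|'_\omega=\|If\|_\omega .$$
We omit $\omega$ when $\omega=1$. Directly from the definitions,
\begin{equation}\label{algebra}
\begin{gathered}
\|fg\|_{\omega\tilde\omega}\le\|f\|_\omega\|g\|_{\tilde\omega},\qquad\|fg\|'_{\omega\tilde\omega}\le\|f\|_\omega\|g\|'_{\tilde\omega},\\
\|f\|'_\omega\le\|f\|_\omega,\qquad\|f_x\|'_\omega\le\|f\|_\omega,
\end{gathered}
\end{equation}
and $|f|\le\omega\|f\|_\omega$ where $|x|\le r(Y)$. Norms of this kind come from the proof of the Cauchy--Kovalevskaya theorem by Nagumo and Walter \cite{Walter}. We shall integrate both from $x=0$ and from $Y=0$, as in the Goursat problem \cite[\S5.1]{Hor}. The first lemma is a version of Nagumo's lemma in the variable $Y^2$.

\begin{Lem}\label{nagumo}
Let $f$ be a polynomial of degree at most $N+1$ which is even in $Y$.
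\begin{itemize}
\item[(i)] For $\omega\in\{1,1/s,W\}$ we have $\|f_Y/T\|'_{\omega/s}\le C\|f\|_\omega$.
\item[(ii)] If $f(x,0)=0$, then $\|f/T^2\|'+\delta^2\|f/T^2\|_W\le C\|f\|$.
\item[(iii)] If $f$ is independent of $Y$, then $\delta^2\|f_x\|_W\le C\|f\|$.
\end{itemize}
\end{Lem}

\begin{proof}
Fix $m\le N+1$ and suppose $|f_m|\le\omega r^{-m}$. Note that $r(Y')^{-m}\le2r(Y)^{-m}$ whenever
\begin{equation}\label{close}
|r(Y')-r(Y)|\le\frac{r(Y)}{2(m+1)} .
\end{equation}
Below, $c$ is a small absolute constant.

Let $Y\in\cO$ with $|Y|\ge1/8$, so that $|T|$ is bounded below. On the disc $|Y'-Y|\le c\,s(Y)r(Y)/(m+1)$ we have $|\nabla_{Y'} r|\le C/s(Y)$. Hence \eqref{close} holds there, and also $\omega(Y')\le C\omega(Y)$. Cauchy's estimate gives
\begin{equation}\label{cauchy1}
|f_m'/T|\le C(m+1)\,\omega s^{-1}r^{-m-1}.
\end{equation}

Let $|Y|\le1/8$, so that $r(Y)\ge1/2$. Write $f_m(Y)=g(\zeta)$ with $\zeta=Y^2$, and put $\varrho=c/(m+1)$. Since $2(\operatorname{Im}Y)^2=|\zeta|-\operatorname{Re}\zeta$, the function $r+2\delta|Y|$ is Lipschitz in $\zeta$. On the disc $|\zeta'-\zeta|\le2\varrho$ we therefore have $|r(Y')-r(Y)|\le C\varrho+2\delta\sqrt{2\varrho}$. As $\delta^2(N+2)\le1$, this implies \eqref{close}. Cauchy's estimate for $2g'(\zeta)=f_m'/Y$ gives \eqref{cauchy1} again. Summing over $m$ proves (i).

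If $g(0)=0$ and $\omega=1$, then for $|Y|\le1/8$
$$|f_m/T^2|\le C|g(\zeta)/\zeta|\le C(m+1)r^{-m}.$$
This is clear if $|\zeta|\ge\varrho$. Otherwise it follows from the maximum principle on the same disc, on whose boundary $|\zeta'|\ge\varrho$. For $|Y|\ge1/8$ we simply have $|f_m/T^2|\le Cr^{-m}$. Now (ii) follows from $\delta^2(m+1)\le1$ and $W\ge\delta$.

For (iii) we must bound $\delta^2mr^{m-1}/W$. It is at most $4\delta^2m$ if $|Y|\le1$. If $|Y|\ge1$ it is at most $\delta m r^{m-1}$, and there $r\le\frac12(1+2^{-1/4})<1$.
\end{proof}

For a polynomial $f$, the solution of $\Dd g=f$ with $g=g_Y=0$ at $Y=0$ is the finite sum
\begin{equation}\label{G}
g=\mathcal Gf=\sum_{j\ge0}(-\delta^2)^j\int_0^Y\frac{(Y-Y')^{2j+1}}{(2j+1)!}\,\p_x^{2j}f(x,Y')\,dY' .
\end{equation}
The operator $\mathcal G$ preserves parity and does not raise the degree. We put $\mathcal S=\delta^2\mathcal G$, so that $\Delta\mathcal Sf=f$.

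\begin{Lem}\label{volterra}
Let $\omega$ be a positive continuous function of $|Y|$, and $\omega_1=\int_0^{|Y|}\omega(\rho)\,d\rho$. Then $g=\mathcal Gf$ satisfies, with an absolute constant $C$,
\begin{align}
\|g\|_{|Y|\omega_1}+\|g_Y\|_{\omega_1}+\delta\|g_x\|_{\omega_1}&\le C\|f\|_\omega,\label{V1}\\
\|g\|_s+\|g_x\|_s+\|g_Y\|_\theta&\le C\|f\|_W,\label{V2}\\
\|\mathcal Sf\|_{\delta\omega_1}+\|\nabla\mathcal Sf\|_{\delta\omega_1}&\le C\|f\|_\omega.\label{V3}
\end{align}
\end{Lem}

\begin{proof}
We integrate along the ray $Y_\rho=\rho Y/|Y|$, $0\le\rho<|Y|$. We have
$$(1+\rho^2)^{-1/4}-(1+|Y|^2)^{-1/4}\ge c\,(|Y|-\rho)\frac{\theta}{s\sqrt{1+\rho}} .$$
Indeed, the left side is at least $c(|Y|^2-\rho^2)$ if $|Y|\le2$. If $|Y|>2$, it is at least $c(\rho^{-1/2}-|Y|^{-1/2})$ for $\rho\ge1$ and at least $c$ for $\rho<1$. Therefore
\begin{equation}\label{lambda}
\lambda(\rho):=\frac{|Y|-\rho}{r(Y_\rho)-r(Y)}\le\min\Big\{\frac1{2\delta},\ C\frac s\theta\sqrt{1+\rho}\Big\}.
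\end{equation}
By the binomial theorem,
$$\binom ml(|Y|-\rho)^l\,r(Y)^{m-l}\le\lambda(\rho)^l\,r(Y_\rho)^m .$$
Suppose $f=f_mx^m$ with $|f_m|\le\omega r^{-m}$. By \eqref{G}, the coefficient of $x^{m-l}$ in $g_Y$, multiplied by $r^{m-l}$, is at most $\int_0^{|Y|}(\delta\lambda)^l\omega\,d\rho\le2^{-l}\omega_1$. For $g$ the same bound holds with an extra factor $|Y|$. For $g_x$ only odd $l$ occur, and the bound is
$$\int_0^{|Y|}\delta^{l-1}\lambda^l\omega\,d\rho\le2^{1-l}\int_0^{|Y|}\lambda\omega\,d\rho .$$
Summing over $l$ and $m$, and using $\delta\lambda\le1/2$, we obtain \eqref{V1} and hence \eqref{V3}. For $\omega=W$ we have $\omega_1=\theta+|y|\le2\theta$ and, by \eqref{lambda},
$$\int_0^{|Y|}\lambda W\,d\rho\le C\frac s\theta\int_0^{|Y|}(1+\rho)^{-3/2}d\rho+\frac{|Y|}2\le Cs .$$
This gives \eqref{V2}.
\end{proof}

\section{Approximate solutions of the steady Hall-MHD system}

In this section $\mu,\nu\ge\mu_0$, $\sigma=1/\mu$ and $\eta=\ep\mu\delta$. Unless we say otherwise, constants depend only on $\mu_0$. We write
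\begin{equation}\label{scaling}
U=(\delta\Psi,-\ep\beta,\ep V,\ep\Phi),\qquad K=\Dd\Psi,\qquad G=\{V,\Psi\}+\ep[\beta,\Phi].
\end{equation}
With an auxiliary unknown $Z$, define
\begin{equation*}
\begin{aligned}
H_1&=\{K,\Psi\}-\ep^2\Dd\beta+\sigma\ep\delta G,\\
H_2&=K+\{\beta+\sigma\Phi,\Psi\}-1,\\
H_3&=\nu\Delta V-\ep[V,\Phi]+K+\sigma\{\Phi,\Psi\}-1,\\
H_4&=\nu\Delta\Phi+\ep\delta\beta-Z,\\
H_5&=\Delta Z-\sigma G-\ep\nu^{-1}[Z-\ep\delta\beta,\Phi].
\end{aligned}
\end{equation*}
Substitution of \eqref{scaling} into \eqref{F} gives
\begin{equation}\label{HF}
\begin{gathered}
H_1=-\sigma\delta F_2,\qquad H_2=-\frac\sigma\ep(F_1+\ep\mu),\qquad H_3=H_2-\frac{F_3}\ep,\\
H_5+\Delta H_4-\frac\ep\nu[H_4,\Phi]=\frac{F_4+\sigma F_2}\ep .
\end{gathered}
\end{equation}
We perturb the Harris sheet by setting
\begin{equation}\label{ansatz}
\Psi=\log\cosh Y+P,\qquad\beta=xT+\gamma,\qquad V=V_0+v,\qquad V_0=\nu^{-1}\mathcal S(T^2).
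\end{equation}
The function $V_0$ is independent of $x$. Linearization at $\ep=0$, with the first equation integrated in $x$, leads to
\begin{equation}\label{linear}
\begin{cases}
\Dd P+2SP=e_1,\\
T\gamma_x+\Dd P+\{xT,P\}+\sigma T\Phi_x=e_2,\\
\nu\Delta v+\Dd P+\sigma T\Phi_x=e_3,\\
\nu\Delta\Phi-Z=e_4,\\
\Delta Z-\sigma Tv_x-\sigma\{V_0,P\}=e_5 .
\end{cases}
\end{equation}
Let $\mathcal E$ be the Banach space of $e=(e_1,\dots,e_5)$, with $e_1,e_2,e_3$ even and $e_4,e_5$ odd, normed by
$$\|e\|_{\mathcal E}=\|e_1\|_W+\|e_2\|+\dots+\|e_5\| .$$
Let $\mathcal E_N$ be the subspace of polynomials of degree at most $N$. The truncation $\pi_N:\mathcal E\to\mathcal E_N$ has norm one.

\begin{Lem}\label{lin}
For $e\in\mathcal E_N$ the system \eqref{linear} has a polynomial solution, linear in $e$, with $P,v$ even and $\gamma,\Phi,Z$ odd, such that
\begin{align}
\|\Dd P\|_W+\|P\|_s+\|P_x\|_s+\|P_Y/T\|&\le C\|e\|_{\mathcal E},\label{EP}\\
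\|T\gamma_x\|+\|\gamma_x/T\|'+\|\gamma_Y\|_{1/s}+\|\Dd\gamma/T\|'_W&\le C\|e\|_{\mathcal E},\label{Eg}\\
\|f\|_{|y|}+\|\nabla f\|_{|y|}&\le C\|e\|_{\mathcal E}\quad\text{for }f=v,\Phi,Z.\label{Ev}
\end{align}
Moreover $P$ has degree at most $N$, $\gamma(0,Y)=0$, and $a(x)=P(x,0)$ solves
\begin{equation}\label{fuchs}
xa'+2a=(e_1-e_2)(x,0).
\end{equation}
\end{Lem}

\begin{proof}
{\it Step 1.} Define the polynomial $a$ by \eqref{fuchs}. This divides the coefficient of $x^m$ by $m+2$. Hence $\|a\|+\|a'\|\le C\|e\|_{\mathcal E}$, and Lemma \ref{nagumo}(iii) gives $\delta^2\|a''\|_W\le C\|e\|_{\mathcal E}$. We look for $P=a+\mathcal Gf$. The first equation of \eqref{linear} becomes
$$f+2S\mathcal Gf=e_1-2Sa-\delta^2a'' .$$
Take $\omega=We^{k\theta}$ with $k\ge1$. Since $d\theta/d|Y|=s^{-2}$ and $W\le2$, we have $\omega_1\le2s^2e^{k\theta}/k$. Thus $|S||Y|\omega_1\le C\omega/k$. By \eqref{V1}, the operator $2S\mathcal G$ has norm at most $1/2$ for $\|\cdot\|_\omega$ when $k$ is a large absolute constant. As $W\le\omega\le e^kW$, we find $f$ of degree at most $N$ with $\|f\|_W\le C\|e\|_{\mathcal E}$. Now \eqref{V2} gives \eqref{EP}.

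{\it Step 2.} By \eqref{V3} with $\omega=1$ we have $\|\nabla V_0\|_{|y|}\le C$. So $\{V_0,P\}=-\delta P_x\,\p_yV_0$ has norm at most $C\|e\|_{\mathcal E}$. Put $(v,\Phi,Z)=(\mathcal Sg_1,\mathcal Sg_2,\mathcal Sg_3)$. The last three equations of \eqref{linear} take the form
$$g=g^0+\big(-\sigma\nu^{-1}T\p_x\mathcal Sg_2,\ \nu^{-1}\mathcal Sg_3,\ \sigma T\p_x\mathcal Sg_1\big),\qquad\|g^0\|\le C\|e\|_{\mathcal E}.$$
For $\omega=e^{k|y|}$ we have $\delta\omega_1\le\omega/k$. By \eqref{V3}, the right side is a contraction for $\|\cdot\|_\omega$ when $k=k(\mu_0)$ is large. Since $1\le\omega\le e^k$, its fixed point satisfies $\|g\|\le C\|e\|_{\mathcal E}$. Then \eqref{V3} with $\omega=1$ gives \eqref{Ev}.

{\it Step 3.} The second equation of \eqref{linear} reads $T\gamma_x=\Gamma$, where
$$\Gamma=e_2-e_1+2SP+xSP_x-TP_Y-\sigma T\Phi_x .$$
This is an even polynomial of degree at most $N$, with $\|\Gamma\|\le C\|e\|_{\mathcal E}$. By \eqref{fuchs} it vanishes at $Y=0$. So we may define $\gamma=I(\Gamma/T)$, and then
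$$\frac{\gamma_x}T=\frac\Gamma{T^2},\qquad\gamma_Y=I\Big(\frac{\Gamma_Y}T-S\frac\Gamma{T^2}\Big),\qquad\frac{\Dd\gamma}T=\frac{(\gamma_Y)_Y}T+\delta^2\p_x\frac\Gamma{T^2}.$$
Lemma \ref{nagumo}(i),(ii), applied to $\Gamma$, bounds $\|\gamma_x/T\|'$, $\|\gamma_Y\|_{1/s}$ and $\delta^2\|\p_x(\Gamma/T^2)\|'_W$. Lemma \ref{nagumo}(i), applied to $\gamma_Y$ with $\omega=1/s$, bounds $\|\gamma_{YY}/T\|'_{s^{-2}}$. Since $s^{-2}\le W$, this proves \eqref{Eg}.
\end{proof}

We now solve the nonlinear equations up to degree $N$. We include a small source $q$, which will be chosen in Section 4.

\begin{Prop}\label{approx}
There is $\ep_0(\mu_0)>0$ such that the following holds for $0<\ep\le\ep_0$ and $0<\delta\le\ep^2$. For every symmetric quadruple $q$ of power series with
\begin{equation}\label{qsmall}
\|q_1\|+\|q_2/T\|+\|q_3\|+\|q_4\|\le\ep^4
\end{equation}
there is a symmetric $U_q\in C^\infty(\overline{Q_{1/16}})$, depending continuously on $q$, with these properties in $Q_{1/16}$.
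\begin{itemize}
\item[(i)] The estimates \eqref{profile} hold, $\phi_y(x,0)=0$, and
\begin{equation}\label{B2}
B_2(x,0)=\tfrac12\ep^2\delta x\,(1+O(\ep)).
\end{equation}
\item[(ii)] $|\psi|+|\phi|\le C$, and $|\nabla^k\bu|+|\nabla^k\B|\le C_k\delta^{-k}$ for all $k\ge0$.
\item[(iii)] The error $R_q=F(U_q)-(-\ep\mu,0,0,0)-q$ satisfies
$$|\nabla^kR_q|\le C(k,\ep,\mu,\nu)\,\delta^{-k-2}\,2^{-N}\quad\text{for all }k\ge0 .$$
\end{itemize}
\end{Prop}

\begin{proof}
{\it Step 1.} In view of \eqref{HF}, we wish to solve $H=\hat q$, where
$$\hat q=\Big(-\sigma\delta q_2,\ -\frac{\sigma q_1}\ep,\ -\frac{\sigma q_1+q_3}\ep,\ 0,\ \frac{q_4+\sigma q_2}\ep\Big).$$
Given $e\in\mathcal E_N$, define the unknowns by Lemma \ref{lin} and \eqref{ansatz}. Since $S'=-2ST$,
$$\{K,\Psi\}=T\p_x(\Dd P+2SP)+\{\Dd P,P\},\qquad G=Tv_x+\{V_0+v,P\}+\ep[\beta,\Phi].$$
Using also $S+T^2=1$ and \eqref{linear}, we find
\begin{equation}\label{HN}
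H_1-\hat q_1=T\p_x(e_1-\cN_1(e)),\qquad H_i-\hat q_i=e_i-\cN_i(e)\quad(2\le i\le5),
\end{equation}
where
\begin{align*}
\cN_1&=I\Big(T^{-1}\big(\ep^2\Dd\beta-\{\Dd P,P\}-\sigma\ep\delta G+\hat q_1\big)\Big),\\
\cN_2&=-\{\gamma+\sigma\Phi,P\}+\hat q_2,\\
\cN_3&=-\sigma\{\Phi,P\}+\ep[V,\Phi]+\hat q_3,\\
\cN_4&=-\ep\delta\beta,\\
\cN_5&=\sigma\{v,P\}+\sigma\ep[\beta,\Phi]+\ep\nu^{-1}[Z-\ep\delta\beta,\Phi]+\hat q_5 .
\end{align*}
The expression divided by $T$ in $\cN_1$ is odd, so the quotient is holomorphic. Each $\cN_i$ has the parity of $e_i$.

{\it Step 2.} We claim that
\begin{equation}\label{structure}
\cN(e)=\cN(0)+\mathcal Ae+\mathcal B(e,e),\qquad\|\mathcal A\|\le C\ep,\quad\|\mathcal B\|\le C,
\end{equation}
with $\mathcal A$ linear and $\mathcal B$ bilinear from $\mathcal E_N$ to $\mathcal E$. Every term linear in $e$ carries a factor $\ep$, so it suffices to bound each product.

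The left side of \eqref{Eg} with $xT$ in place of $\gamma$ is bounded by $C$, because $\Dd(xT)/T=-2xS$. So is the left side of \eqref{Ev} with $f=V_0$. Also $\|\gamma/T\|=\|\gamma_x/T\|'$. This takes care of $\Dd\beta/T$ and $\beta$. For the brackets we use \eqref{weights}, \eqref{algebra} and \eqref{EP}--\eqref{Ev}. First, by Lemma \ref{nagumo}(i),
$$\Big\|\frac{\{\Dd P,P\}}T\Big\|'_W\le\|(\Dd P)_x\|'_W\Big\|\frac{P_Y}T\Big\|+\Big\|\frac{(\Dd P)_Y}T\Big\|'_{W/s}\|P_x\|_s\le C\|e\|_{\mathcal E}^2 .$$
Next, for $f\in\{V_0,v,\Phi,Z\}$,
\begin{align*}
\|\{\gamma,P\}\|&\le\|T\gamma_x\|\,\|P_Y/T\|+\|\gamma_Y\|_{1/s}\|P_x\|_s,\\
\|\{f,P\}\|_{|y|}&=\|f_xP_Y-\delta P_xf_y\|_{|y|}\le C\|\nabla f\|_{|y|}\big(\|P_Y\|+\|P_x\|_s\big),\\
\|[f,\Phi]\|&\le C\|\nabla f\|_{|y|}\|\nabla\Phi\|_{|y|}.
\end{align*}
Finally, $[\beta,\Phi]=\beta_x\Phi_y-\delta^{-1}\beta_Y\Phi_x$. Since $|y|\le\theta=|y|/(\delta s)$, we get
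$$\|[\beta,\Phi]\|+\|[\beta,\Phi]/T\|'\le C\big(\|T\beta_x\|+\|\beta_x/T\|'+\|\beta_Y\|_{1/s}\big)\|\nabla\Phi\|_{|y|}.$$
In particular each term of $G/T$ is bounded in $\|\cdot\|'$. As $\delta\le W$, each term of $\delta G/T$ is bounded in $\|\cdot\|'_W$. These estimates hold equally when the two factors come from different elements of $\mathcal E_N$. This proves \eqref{structure}.

{\it Step 3.} Let $e^*=(-x^2S,0,0,0,0)$. By \eqref{qsmall} and $\delta\le\ep^2$,
$$\|\cN(0)-\ep^2e^*\|_{\mathcal E}\le C\ep^3 .$$
So for small $\ep$ the map $\pi_N\cN$ is a contraction of a ball of radius $C\ep^2$ in $\mathcal E_N$. Its fixed point $e$ depends continuously on $q$ and satisfies $\|e-\ep^2e^*\|_{\mathcal E}\le C\ep^3$. Define $U_q$ by \eqref{scaling}. Then
$$\B=(T+P_Y,\ -\delta P_x,\ -\ep xT-\ep\gamma),\qquad\bu=\ep(\Phi_y,\ -\Phi_x,\ V_0+v).$$

Let $\mathcal D=\{(x,Y)\in\mathbb C^2:|x|<1/8,\ r(Y)>1/4\}$. Each point of $\overline{Q_{1/16}}$ is the centre of a polydisc of radius $1/20$, in the variables $(x,Y)$, which lies in $\mathcal D$. By \eqref{EP}--\eqref{Ev}, the functions $\psi,\phi,\bu,\B$ are bounded in $\mathcal D$. Cauchy's estimates give (ii), and also the continuity of $U_q$ in every $C^k$.

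The same bounds give $\phi_y(x,0)=0$ and \eqref{profile}. For $B_3$ we use that $\gamma/T$ vanishes at $x=0$, so that $|\gamma/T|\le4|x|\,\|\gamma/T\|$. The solution of \eqref{fuchs} for $e=\ep^2e^*$ is $-\ep^2x^2/4$. Hence $\|a'+\ep^2x/2\|\le C\ep^3$. Since $a'(0)=0$ and $B_2(x,0)=-\delta a'(x)$, this yields \eqref{B2}.

Finally, $e-\cN(e)=-(1-\pi_N)\cN(e)$ contains only powers $x^m$ with $m>N$, and its norm is at most $C$. In $\mathcal D$ we have $|x|\le r/2$, so it is bounded there by $C2^{-N}$. Now (iii) follows from Cauchy's estimates, \eqref{HN} and \eqref{HF}.
\end{proof}

\section{Existence of fast reconnecting solutions}

In this section $\ep,\mu,\nu$ are fixed, $\eta=\ep\mu\delta$, and $\delta$ is small in terms of $\ep,\mu,\nu$. Constants may depend on these three numbers. We work on the torus $\mathbb T^2=(\R/2\pi\mathbb Z)^2$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of symmetric quadruples in
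$$H^5\times H^4\times H^4\times H^5\qquad\text{and}\qquad H^3\times H^2\times H^2\times H^1 .$$
For $h\in\mathcal X$ put $Jh=(h_1,h_2,h_3,-\Delta h_4)$. Let $\Pi_M$ be the projection onto the Fourier modes of frequency at most $M$. We make the equations coercive by damping these modes, a device familiar from the theory of determining modes \cite{FP}.

\begin{Lem}\label{damped}
Let $\bar U\in C^\infty(\mathbb T^2)$ be symmetric, and suppose that its fields satisfy $|\nabla^k\bar\bu|+|\nabla^k\bar\B|\le C_k\delta^{-k}$ for all $k$. There are $\Lambda\le C\delta^{-2}$, $M\le C\delta^{-3/2}$ and a constant $n\ge1$, depending on $\bar U$ only through the $C_k$, such that for $\|g\|_{\mathcal Y}\le\delta^{3n}$ the equation
\begin{equation}\label{eq-damped}
F(\bar U+h)-F(\bar U)+\Lambda\Pi_MJh=g
\end{equation}
has a solution with $\|h\|_{\mathcal X}\le2\delta^{-n}\|g\|_{\mathcal Y}$. This solution depends continuously on $\bar U$ and $g$.
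\end{Lem}

\begin{proof}
The left side of \eqref{eq-damped} is $\mathcal Lh+\mathcal Q(h,h)$, where $\mathcal L$ is linear and $\mathcal Q:\mathcal X\times\mathcal X\to\mathcal Y$ is bounded independently of $\delta$. By the contraction principle it suffices to show that $\mathcal L:\mathcal X\to\mathcal Y$ is invertible with $\|\mathcal L^{-1}\|\le\delta^{-n}$.

Let $\bv$ and $\D$ be the velocity and the magnetic field associated with $h$, and put $\bh=(\bv,\D)$. The mean of the first equation of $\mathcal Lh=g$ reads $\Lambda\int h_1=\int g_1$. It fixes the mean of $h_1$, which appears nowhere else. The remaining equations are equivalent to
\begin{equation}\label{vector}
\begin{aligned}
-\nu\Delta\bv+\bar\bu\cdot\nabla\bv+\bv\cdot\nabla\bar\bu-\bar\B\cdot\nabla\D-\D\cdot\nabla\bar\B+\nabla\pi+\Lambda\Pi_M\bv&=\mathbf f,\\
-\eta\Delta\D+\bar\bu\cdot\nabla\D+\bv\cdot\nabla\bar\B-\bar\B\cdot\nabla\bv-\D\cdot\nabla\bar\bu+\Lambda\Pi_M\D\qquad&\\
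{}+\mu\curl(\curl\D\times\bar\B)+\mu(\D\cdot\nabla\curl\bar\B-\curl\bar\B\cdot\nabla\D)&=\mathbf g .
\end{aligned}
\end{equation}
Here $\mathbf g=(\p_yg_1,-\p_xg_1,g_2)$ and $\mathbf f=(\zeta_y,-\zeta_x,g_3)$, where $-\Delta\zeta=g_4$.

Test \eqref{vector} with $\bh$. The transport terms along $\bar\bu$ and $\curl\bar\B$ vanish, and the two terms containing $\bar\B\cdot\nabla$ cancel. The top order Hall term vanishes because $(\curl\D\times\bar\B)\cdot\curl\D=0$, as in \cite{ZZ}. The other terms containing $\bar\bu$ or $\bar\B$ have no derivative of $\bh$, and their coefficients are $O(\delta^{-2})$. Since $\eta\le\nu$, the quadratic form is at least
$$\eta\|\nabla\bh\|_{L^2}^2+\Lambda\|\Pi_M\bh\|_{L^2}^2-C_*\delta^{-2}\|\bh\|_{L^2}^2$$
for some $C_*\ge1$. Choose $\Lambda=2C_*\delta^{-2}$ and $M=(2\Lambda/\eta)^{1/2}\le C\delta^{-3/2}$. Then $\frac\eta2\|\nabla\bh\|_{L^2}^2\ge\Lambda\|(1-\Pi_M)\bh\|_{L^2}^2$, so the form is at least $\frac\eta2\|\bh\|_{H^1}^2$.

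We apply the Lax--Milgram theorem to pairs of solenoidal $H^1$ fields whose planar components have mean zero. It gives a unique solution, with
$$\|\bh\|_{H^1}\le C\delta^{-1}\|(\mathbf f,\mathbf g)\|_{H^{-1}}.$$
By uniqueness $h$ is symmetric. A derivative of $\bh$ of order $k\le3$ solves \eqref{vector} with the differentiated data and with commutator terms. The latter are bounded in $H^{-1}$ by $\delta^{-C}\|\bh\|_{H^k}$. Using difference quotients and induction on $k$, we obtain $\|\bh\|_{H^4}\le\delta^{-C}\|(\mathbf f,\mathbf g)\|_{H^2}$, as required.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{fast}]
{\it Step 1.} If $(\bu,p,\B)$ solves \eqref{HMHD} in $Q_\ell$, then $(\bu,p,\B)(\ell x,\ell y)$ solves it in $Q_1$ with parameters $(\nu,\mu,\eta)/\ell$ and the same $E_3$. Statements (i)--(iii) keep their form, with $\ep,\delta$ replaced by $\ell\ep,\delta/\ell$. So it suffices to prove (i)--(iii) in $Q_{1/20}$.

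Fix an even function $\chi\in C_c^\infty(Q_{1/16})$ which equals $1$ on $Q_{1/18}$. For $q$ satisfying \eqref{qsmall}, regard $\chi U_q$ as a function on $\mathbb T^2$. By Proposition \ref{approx}(ii) it satisfies the hypothesis of Lemma \ref{damped}, with constants independent of $q$. This fixes $\Lambda$, $M$ and $n$.

{\it Step 2.} Let $\mathcal K$ be the finite-dimensional ball
$$\mathcal K=\big\{q\text{ real and symmetric on }\mathbb T^2:\ \Pi_Mq=q,\ \|q\|_{L^2}\le\exp(-\delta^{-8/5})\big\}.$$
For $|k_1|,|k_2|\le M$, expansion in $x$ and \eqref{weights} give
$$\|\cos k_1x\cos k_2y\|+\|T^{-1}\sin k_1x\sin k_2y\|\le CMe^{2M}.$$
Thus for $q\in\mathcal K$ the left side of \eqref{qsmall} is at most $\exp(C\delta^{-3/2}-\delta^{-8/5})$, and \eqref{qsmall} holds for small $\delta$. By Proposition \ref{approx}(iii) we may apply Lemma \ref{damped} with $\bar U=\chi U_q$ and $g=-\chi R_q$. We obtain $h_q$, continuous in $q$, with
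\begin{equation}\label{hsmall}
\|h_q\|_{\mathcal X}\le\delta^{-C}2^{-N}.
\end{equation}
Since $N=\lfloor\delta^{-7/4}\rfloor$ and $7/4>8/5$, the map $q\mapsto\Lambda\Pi_MJh_q$ sends $\mathcal K$ into itself for small $\delta$. By Brouwer's theorem it has a fixed point $q$. In $Q_{1/18}$, the quadruple $U=U_q+h_q$ then satisfies
$$F(U)=F(U_q)-R_q-\Lambda\Pi_MJh_q=(-\ep\mu,0,0,0)+q-\Lambda\Pi_MJh_q=(-\ep\mu,0,0,0).$$
This is \eqref{goal}. So we have an exact solution of \eqref{HMHD}, and (i) holds.

The fields $\bu,\B$ belong to $H^4\subset C^{2,1/2}$. The principal part $-\eta\Delta+\mu(\B\cdot\nabla)\curl$ of the magnetic equation is strongly elliptic, because the symbol of the second term is skew. The velocity solves a Stokes system. By Schauder theory the solution is smooth in $Q_{1/18}$.

{\it Step 3.} By \eqref{hsmall}, the fields $\bv,\D$ of $h_q$ have $C^2$ norm at most $\delta^3$. By parity,
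$$|D_1|\le\delta^3|y|,\qquad|D_2|\le\delta^3|x|,\qquad|D_3|\le\delta^3|xy| .$$
Since $|y|\le C|T|$ and $\delta\le\ep^2$, the estimates \eqref{profile} and \eqref{B2} pass from $U_q$ to $U$, with constants depending only on $\mu_0$. This proves (ii).

For small $\ep_0$ it follows that $B_1$ vanishes only on $y=0$, and that $B_2(x,0)$ vanishes only at $x=0$. At the origin $\psi_{xy}=0$ and $\psi_{xx}<0<\psi_{yy}$. So the origin is an X-point, and its separatrices are tangent to neither axis. The planar electron velocity has the odd stream function $\phi-\mu b$. Its linear part at the origin is $\alpha(x,-y)$, where
$$\alpha=(\phi-\mu b)_{xy}(0)=(1+O(\ep^2))\ep\mu/\delta+O(\delta^3)>0 .$$
Hence near the origin it is transversal to the four branches of the separatrix. This proves (iii).

{\it Step 4.} We return to $Q_1$ and let $\Sigma=(-1,1)\times(-\delta,\delta)$. By Stokes' theorem and \eqref{profile},
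$$\Big|\int_\Sigma(\curl\B)_3\,dxdy\Big|=4\tanh1+O(\ep^2)\ge2 .$$
Since $|\Sigma|=4\delta$, the Cauchy--Schwarz inequality gives $\eta\int_\Sigma|\curl\B|^2\ge\eta/\delta=\ep\mu$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{variants}]
(a) The Hall equations are the first two equations of \eqref{goal} with $w=\phi=0$. Delete $V,\Phi,Z$ and $H_3,H_4,H_5$ in Section 3, and delete $\bar\bu$, $\bv$ and the first equation of \eqref{vector} in this section. What remains is a proof of (a).

(b) Let $\nu=\eta$, and consider the following system for $(\psi,b,\phi)$:
\begin{equation}\label{reduced}
F_1=-\ep\mu,\qquad F_2|_{w=0}=0,\qquad\mu\Delta\phi-b=0 .
\end{equation}
Given a solution, put $w=-\sigma\psi$. Then $[w,\psi]=0$, and \eqref{F} gives $F_2=0$, $F_4=-\sigma F_2=0$ and $F_3=-\sigma F_1$. So \eqref{HMHD} holds with $\p_zp=\sigma E_3$. It remains to solve \eqref{reduced} when $\sigma\le\ep^3$. This condition is inherited under the rescaling from $Q_1$ to $Q_{1/20}$.

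In Section 3, delete $V,Z,H_3,H_5,q_3,q_4$ and replace $H_4$ by $\Delta\Phi+\sigma\beta$. Step 2 of Lemma \ref{lin} reduces to $\Phi=\mathcal Se_4$. In Proposition \ref{approx} we now have $G=\ep[\beta,\Phi]$ and $\cN_4=-\sigma\beta$. Since $\sigma\le\ep^3$, both \eqref{structure} and the estimate of $\cN(0)$ still hold. So the proposition holds for \eqref{reduced}, with a source in its first two equations.

In Lemma \ref{damped} we damp only these two equations. The third is $\mu\Delta h_4-h_2=g_4$, with odd $g_4\in H^3$, and we solve it for $h_4$. After the contribution of $g_4$ is moved to the right side, we are left with the second equation of \eqref{vector}. In it $\bv$ is now given by a Fourier multiplier applied to $\D$, with $\|\bv\|_{H^{k+1}}\le C\|\D\|_{H^k}$. Thus $\bv\cdot\nabla\bar\B-\bar\B\cdot\nabla\bv$ is bounded in $L^2$ by $C\delta^{-1}\|\D\|_{L^2}$, and coercivity and the higher estimates follow as before. The proof of Theorem \ref{fast} now applies without change, and $w=-\sigma\psi=O(\ep)$.
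\end{proof}

\section{Upper bounds for the reconnection rate}

In this section $\mathsf B_\rho(X)$ denotes a ball in $\R^3$, $\mathsf B_\rho=\mathsf B_\rho(0)$, and constants depend only on $A$ and $\nu$. We first record that the velocity is log-Lipschitz.

\begin{Lem}\label{loglip}
Under the assumptions of Theorem \ref{slow}, for $X\in\mathsf B_{3/4}$ and $0<\rho\le e^{-6}$,
$$\Big(\rho^{-3}\int_{\mathsf B_\rho(X)}|\nabla\bu|^6\Big)^{1/6}+\frac1\rho\osc_{\mathsf B_\rho(X)}\bu\le C\log\frac1\rho .$$
\end{Lem}

\begin{proof}
The velocity solves the Stokes system with force $\divg\mathbf T$, where $\mathbf T=\B\otimes\B-\bu\otimes\bu$ is bounded. Extend $\mathbf T$ by zero outside $\mathsf B_1$, and let $\bu'$ be the decaying solution of the Stokes system in $\R^3$ with this force. Then $\bu'$ is bounded. The Calder\'on--Zygmund inequality, whose constant in $L^m$ is $O(m)$ for $m\ge2$ \cite[Ch.~II]{Stein}, gives $\|\nabla\bu'\|_{L^m}\le Cm$. The difference $\bu-\bu'$ is bounded and biharmonic in $\mathsf B_1$. Hence $\|\nabla\bu\|_{L^m(\mathsf B_{7/8})}\le Cm$. Taking $m=\log(1/\rho)$ and using H\"older's inequality, we bound the first term. Morrey's inequality bounds the second.
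\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
(i) Put $\tau=1/\log(1/\eta)$ and $\rho=\sqrt{\eta\tau}$. Then $\rho\ge\eta$, so $\tau\log(1/\rho)\le1$. Fix $X_0\in\mathsf B_{1/2}$ and let $X(t)$ solve $X'=\tau\bu(X)$, $X(0)=X_0$. For small $\eta$ it stays in $\mathsf B_{3/4}$ when $-1\le t\le0$. Since $\mu=0$, we have $\eta\Delta\B=\bu\cdot\nabla\B-\B\cdot\nabla\bu$. Therefore $\tilde\B(\xi,t)=\B(X(t)+\rho\xi)$ satisfies
$$\p_t\tilde\B-\Delta_\xi\tilde\B+\frac\tau\rho\big(\bu(X+\rho\xi)-\bu(X)\big)\cdot\nabla_\xi\tilde\B=\tau(\B\cdot\nabla\bu)(X+\rho\xi)$$
in $\mathsf B_1\times(-1,0]$. By Lemma \ref{loglip}, the drift is bounded by $C$ and the right side is bounded by $C$ in $L^6$. Also $|\tilde\B|\le A$. The interior $W^{2,1}_6$ estimate for the heat equation with bounded drift, and the parabolic Sobolev embedding with $6>5$ \cite[Ch.~II, \S3 and Ch.~IV, \S10]{LSU}, give $|\nabla_\xi\tilde\B(0,0)|\le C$. Hence
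$$\eta|\nabla\B(X_0)|\le C\eta/\rho=C\sqrt{\eta\log(1/\eta)} .$$

(ii) For fields independent of $z$, the constant $E_3$ equals
$$\eta(\p_xB_2-\p_yB_1)+\mu\big(\p_x(B_1B_3)+\p_y(B_2B_3)\big)-(u_1B_2-u_2B_1).$$
Average this against a standard mollifier supported in the disc of radius $\rho\le1/2$ about the origin, and integrate by parts. We get
$$|E_3|\le C\frac{\mu+\eta}\rho+A\sup_{\mathsf B_\rho}|(u_1,u_2)| .$$
The choice $\rho=1/2$ gives the first bound. If $u_1=u_2=0$ at the origin, the last term is at most $C\rho\log(1/\rho)$ by Lemma \ref{loglip}. The choice $\rho=\sqrt{\kappa/\log(1/\kappa)}$ then gives the second bound.
\end{proof}

\end{document}
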